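\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mG}{\mathcal G}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mU}{\mathcal U}
\newcommand{\mV}{\mathcal V}
\newcommand{\mW}{\mathcal W}
\newcommand{\mX}{\mathcal X}
\newcommand{\mY}{\mathcal Y}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{{\rm d}}
\newcommand{\Cloc}{C_{\rm loc}}
\newcommand{\cov}{\operatorname{cov}(\mathcal N)}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defs}{Definition}[section]
\newtheorem{prob}{Problem}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

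\begin{document}

\title[From individual to statistical solutions]{Phase spaces on which individual solutions yield trajectory statistical solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bronzi, Mondaini and Rosa obtained trajectory statistical solutions on a Hausdorff phase space from three hypotheses: existence of individual solutions, a compactness condition, and seven conditions on an energy functional. We show that four of the seven conditions can always be deleted, and that nothing else can. We then determine on which phase spaces the existence of individual solutions is enough by itself, for any measurable set of solutions. A path-connected complete metric space has this property if and only if its density is less than the least number of null sets covering the line. For a class of phase spaces containing all separable Banach spaces with their weak topologies there is a trichotomy: the property is true, false, or equivalent to the Lebesgue measurability of all $\mathbf\Delta^1_2$ sets. In the weak topology it is true for $L^p(0,1)$, $1\le p<\infty$, false for $C[0,1]$, and independent of ZFC for $c_0$.
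\end{abstract}

\maketitle

\section{Introduction}

Statistical solutions describe ensembles of solutions of an evolution equation for which uniqueness is unknown or false. They were introduced for the Navier-Stokes equations, with turbulence in mind. Foias \cite{Foias} worked with time-dependent measures on the phase space, while Vishik and Fursikov \cite{VF} worked with measures on a space of trajectories. The second point of view was developed further by Foias, Rosa and Temam \cite{FRT}.

Bronzi, Mondaini and Rosa \cite{BMR14} separated the existence theory from the equation. They take a Hausdorff space $X$ and a set $\mU$ of continuous paths in $X$, thought of as the solutions. They prove that every tight probability measure on $X$ is the initial distribution of a tight measure carried by $\mU$, provided that a solution starts at each point (H1), that the solutions starting in a compact set form a relatively compact set (H2), and that $\mU$ is described by a functional with seven properties (H3). In \cite{BMR16} they replaced (H2) and (H3) by the compactness of the set of solutions starting in $K$, for sufficiently many compact sets $K$. This is the form used in later work, such as \cite{WW}.

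Another approach is through measurable selections. It goes back to Arsen'ev and to Ladyzhenskaya and Vershik (see the account in \cite{BMR16}), and it is applied to compact sets of solutions in \cite{CK,FF,GWW}. General measure theory also gives existence once $\mU$ is known to be a K-analytic space \cite[\S432]{Fremlin}.

The statement one would like has no compactness or analyticity assumption: \emph{if the solutions form a Borel set and almost every initial datum has a solution, then there is a trajectory statistical solution.} We call this property (P) of the phase space. The purpose of this work is to find out when it holds. The difficulty is that the space of paths may be much worse than $X$, even when $X$ is a separable Banach space with its weak topology.

We begin with arbitrary Hausdorff spaces, where we prove a necessary and sufficient condition for existence which extends the K-analytic one (Theorem \ref{general}). We use it to identify exactly which hypotheses of \cite{BMR14} are needed (Theorem \ref{minimal}). Next we characterize the phase spaces whose path space is Souslin, which we call tame. They have property (P), so that for them (H2) and (H3) can be replaced by mere measurability (Theorem \ref{tame}).

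Our main result, Theorem \ref{main}, tells what happens beyond the tame spaces. It applies to path-connected Lusin spaces whose topology is given by a Borel family of functions. If such a space contains a certain configuration of paths, we call it wild, and (P) fails. If it is neither tame nor wild, the existence principle is equivalent to the Lebesgue measurability of all $\mathbf\Delta^1_2$ sets, which the usual axioms ZFC do not decide. In particular, it is consistent with ZFC that the tame spaces are the only ones in this class with property (P). Theorem \ref{metric} gives the exact answer for path-connected complete metric spaces, separable or not. The counterexamples in both theorems are closed sets satisfying (H1) and (H3).

In the equivalence just mentioned, measurability of $\mU$ refers to the $\sigma$-algebra generated by the evaluations. This is the whole Borel $\sigma$-algebra when $X$ is metrizable, or is a Banach space with separable dual in its weak topology. One case concerning more general Borel sets is left open in Remark \ref{limits}. In Section \ref{secapp} we place the classical function spaces in the trichotomy and apply the results to differential equations.

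The step from a Souslin path space to (P) is the classical selection theorem; the new content lies mainly in the converse and in the results beyond the Souslin case. The main tool is the open graph dichotomy of Feng \cite{Feng}, used in the manner of Todor\v cevi\'c's theorem on analytic gaps \cite{Tod}. The closest work we know on the topological side is that of Avil\'es, Plebanek and Rodr\'iguez \cite{APR}. They use a gap dichotomy to classify lattices of weakly compact sets, and the classes of Banach spaces in Theorem \ref{spaces}(iii) also appear in their classification.

\section{Basic Tools}

This section fixes the notation and states the known results that we use.

\subsection{Paths and measures}

Throughout, $X$ is a nonempty Hausdorff space and $I$ is a nondegenerate interval containing its left end point. After an affine change of time, this point is $0$ and $[0,4]\subset I$. The space $\mX=\Cloc(I,X)$ of continuous paths carries the compact-open topology. It is generated by the sets
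\[S(J,G)=\{u\in\mX: u(J)\subset G\},\]
with $J\subset I$ a compact interval and $G\subset X$ open. We use the same notation when $G$ is not open. The map $(t,u)\mapsto u(t)$ is continuous. We write $\Pi_tu=u(t)$ and $\Pi=\Pi_0$. A subset of $\mX$ is \emph{cylindrical} if it belongs to the $\sigma$-algebra generated by the maps $\Pi_t$. Such a set is Borel.

We also put $\mY=C([0,1],X)$, with the compact-open topology, and $\ran z=z([0,1])$ for $z\in\mY$. Lebesgue measure on $[0,1]$ is $\lambda$, and $\N=\{1,2,\dots\}$.

A finite Borel measure is \emph{tight} if it is inner regular with respect to compact sets. The image of a measure $\mu$ under a map $h$ is $h\mu$. If $h$ is a continuous surjection between compact Hausdorff spaces, every tight measure on the target is the image of a tight measure. This follows from the Hahn-Banach and Riesz theorems.

The least number of null sets covering $[0,1]$ is denoted by $\cov$. For a Borel probability measure on a standard Borel space, or a tight one on a metric space, fewer than $\cov$ null sets cannot cover a Borel set of positive measure. This is a consequence of the isomorphism theorem for measures \cite[17.41]{Kechris}.

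\subsection{Souslin and K-analytic sets}\label{secsouslin}

A Hausdorff space is \emph{Souslin} if it is a continuous image of a Polish space. It is \emph{Lusin} if it has a finer Polish topology, in which case the two topologies have the same Borel sets. Countable products and Borel subsets of Souslin spaces are Souslin. On a Souslin space every finite Borel measure is tight, and Souslin subsets are measurable for its completion. A continuous surjection between Souslin spaces has a right inverse which is measurable for the $\sigma$-algebra generated by the Souslin sets (Jankov-von Neumann). See \cite[Chapters 6 and 7]{Bogachev}.

Let $\kappa$ be an infinite cardinal, with the discrete topology. We call $\mV\subset\mX$ \emph{$\kappa$-K-analytic} if $\mV=\bigcup_{\sigma\in\kappa^\N}\Phi(\sigma)$, where each $\Phi(\sigma)$ is compact, possibly empty, and $\{\sigma:\Phi(\sigma)\subset\mG\}$ is open for every open $\mG$. Then $\Phi(L)=\bigcup_{\sigma\in L}\Phi(\sigma)$ is compact whenever $L$ is compact.

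For $\kappa=\aleph_0$ these are the \emph{K-analytic} sets. They include the compact sets and the Souslin sets, and are stable under countable unions and intersections \cite[\S\S422--423]{Fremlin}. A union of $\kappa$ K-analytic sets is $\kappa$-K-analytic, since the first term of $\sigma$ can be used to choose the set.

If $\mX$ is completely metrizable with density at most $\kappa$, all its Borel subsets are $\kappa$-K-analytic. Indeed, a Borel set is obtained from closed sets by the Souslin operation, so it is the projection of a closed subset of $\mX\times\N^\N$. Moreover, every nonempty complete metric space of density at most $\kappa$ is a continuous image of $\kappa^\N$.

\subsection{Facts from descriptive set theory}

In a Polish space, Souslin sets are called \emph{analytic} and their complements \emph{coanalytic}. Projections of coanalytic sets along $\N^\N$ are $\mathbf\Sigma^1_2$. A set is $\mathbf\Delta^1_2$ if both it and its complement are $\mathbf\Sigma^1_2$. These notions depend only on the Borel structure. Facts (D1)--(D4) below are in \cite{Kechris}. Fact (D5) is from \cite{Feng}; see also \cite[Theorem 1.1]{CMS}. All ambient spaces are Polish.

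\begin{itemize}
\item[(D1)] A Borel injection has Borel range and Borel inverse. Countably many Borel sets can be made open by a finer Polish topology with the same Borel sets.
\item[(D2)] (Kunugui-Novikov.) A Borel subset of $F\times P$ whose sections in $P$ are open is a countable union of sets $B\times O$, with $B$ Borel and $O$ open.
\item[(D3)] (Kond\^o.) A coanalytic subset of a product contains the graph of a function defined on its whole first projection, with this graph coanalytic.
\item[(D4)] For a coanalytic set $A$ there is a Borel map $z\mapsto T(z)$ into the trees on $\N$ such that $z\in A$ if and only if $T(z)$ is well founded. The well-founded trees of rank at most $\alpha$ form a Borel set, for $\alpha<\omega_1$. Hence $A$ is a union of $\aleph_1$ Borel sets, and it is Borel if the ranks of $T(z)$, $z\in A$, are bounded below $\omega_1$.

Write $T\preceq T'$ if some map $T\to T'$ preserves strict extension. This relation is analytic. For well-founded $T'$, it holds exactly when $T$ is well founded with rank at most that of $T'$.
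\item[(D5)] Let a symmetric irreflexive relation on an analytic set $W$ be open in $W\times W$. Then either $W$ contains a Cantor set of pairwise related points, or $W$ is a countable union of sets without related pairs.
\end{itemize}

We shall also consider the statement
\begin{equation}\tag{M}
\text{every $\mathbf\Delta^1_2$ subset of $[0,1]$ is Lebesgue measurable.}
\end{equation}
By the isomorphism theorem, it implies the same for every Borel probability measure on a Polish space. It is false in G\"odel's constructible universe, and true under Martin's axiom with $2^{\aleph_0}>\aleph_1$, which also gives $\cov>\aleph_1$ \cite{MS}, \cite[Chapters 25 and 26]{Jech}. Thus (M) is independent of ZFC, if ZFC is consistent. All our theorems are proved in ZFC.

\section{Abstract Results}

We first state the problem and the conditions on the phase space. The existence theorems come next, and the classification closes the section.

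\subsection{The initial value problem}

The first notion below is that of \cite{BMR14}.

\begin{defs}
Let $\mU\subset\mX$. A \emph{$\mU$-trajectory statistical solution} is a tight Borel probability measure $\rho$ on $\mX$ carried by a Borel subset of $\mU$. A tight Borel probability measure $\mu_0$ on $X$ \emph{lifts to $\mU$} if $\mu_0=\Pi\rho$ for such a $\rho$. It is \emph{admissible for $\mU$} if it is carried by a Borel subset of $\Pi\mU$.
\end{defs}

We shall use the following well-known criterion.

\begin{lem}\label{compact}
A tight probability measure $\mu_0$ lifts to $\mU$ if and only if there are compact sets $\mK_n\subset\mU$ with $\mu_0(\bigcup_n\Pi\mK_n)=1$.
\end{lem}

\begin{proof}
Necessity follows from the tightness of $\rho$. Conversely, let $\mu_n$ be the restriction of $\mu_0$ to $\Pi\mK_n\setminus\bigcup_{m<n}\Pi\mK_m$. It is the image of a tight measure $\rho_n$ on $\mK_n$, and $\rho=\sum_n\rho_n$ is as required.
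\end{proof}

In particular, admissibility is necessary for lifting. We ask when it is sufficient.

\begin{prob}
Determine the phase spaces $X$ with the property
\begin{equation}\tag{P}
\text{for every Borel set $\mU\subset\mX$, every admissible measure lifts to $\mU$.}
\end{equation}
\end{prob}

For comparison, here are the hypotheses of \cite[Theorem 3.1]{BMR14}. In them $K$ ranges over the compact subsets of $X$, and $\mU_K=\mU\cap\Pi^{-1}K$.
\begin{itemize}
\item[(H1)] $\Pi\mU=X$.
\item[(H2)] $\overline{\mU_K}$ is compact.
\item[(H3)] A function $V:I\times\mX\to\R$ satisfies:
\begin{itemize}
\item[(i)] each $V(\cdot,u)$ is lower semicontinuous;
\item[(ii)] $V(0,\cdot)$ is lower semicontinuous on $\mX$;
\item[(iii)] $V(0,u)$ depends only on $u(0)$;
\item[(iv)] each $V(t,\cdot)$ is lower semicontinuous on $\overline{\mU_K}$;
\item[(v)] $V(0,\cdot)$ is bounded on $\mU_K$;
\item[(vi)] $\mU_K=\{u\in\overline{\mU_K}:\limsup_{t\to0^+}V(t,u)\le V(0,u)\}$, and the same holds with $\liminf$;
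\item[(vii)] $\liminf_{t\to0^+}\sup_{u\in\mU_K}(V(t,u)-V(0,u))\le0$.
\end{itemize}
\end{itemize}

A \emph{closed counterexample} on $X$ is a closed set $\mU\subset\mX$ with $\Pi\mU=X$ to which some tight probability measure does not lift. Such a set violates (P), although it satisfies (H1) and, with $V=0$, all of (H3).

\subsection{Hypotheses on the phase space}

\begin{defs}
The space $X$ is
\begin{itemize}
\item[(a)] \emph{tame} if there are a Polish space $P$ and a continuous map $\pi:P\to X$ such that, for every $z\in\mY$, $\ran z\subset\pi(L)$ for some compact $L\subset P$;
\item[(b)] \emph{wild} if there are paths $z_r\in\mY$ and open sets $G_r\supset\ran z_r$, $r\in[0,1]$, such that $r\mapsto z_r(t)$ is Borel for each $t$ and, for $r\ne r'$,
\[\ran z_r\not\subset G_{r'}\quad\text{or}\quad\ran z_{r'}\not\subset G_r;\]
\item[(c)] \emph{standard} if it is Lusin and there are a Polish space $F$ and a Borel function $g:F\times X\to\R$ such that the topology of $X$ is the coarsest one making all $g_f=g(f,\cdot)$ continuous.
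\end{itemize}
\end{defs}

In (b) the index set may equally be a Cantor set, which is Borel isomorphic to $[0,1]$. Condition (c) is mild. It holds for Polish spaces, for separable Banach spaces with the weak topology (take for $F$ the dual ball with the weak-star topology), and for their duals with the weak-star topology. It passes to Borel subsets.

Following Michael \cite{Michael}, a \emph{pseudobase} of $X$ is a family of sets such that, whenever $K\subset G$ with $K$ compact and $G$ open, some member $N$ satisfies $K\subset N\subset G$. Every separable metrizable space has a countable pseudobase, namely the finite unions of members of a countable base.

\subsection{Existence on Hausdorff spaces}

For $\kappa=\aleph_0$ the assumption on null sets in the next theorem is automatic, and the result is the classical one \cite[\S432]{Fremlin}. The hypotheses of \cite{BMR16} provide a $\sigma$-compact set $\mV$. The transfinite part of the proof is a measure-theoretic version of the argument by absoluteness of well-foundedness, familiar from \cite{MS,Solovay}.

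\begin{thm}\label{general}
Let $X$ be a Hausdorff space, $\mU\subset\mX$, and $\mu_0$ a tight probability measure on $X$. Let $\kappa$ be an infinite cardinal such that no Borel set of positive $\mu_0$-measure is covered by $\kappa$ null sets. Then $\mu_0$ lifts to $\mU$ if and only if it is admissible for some $\kappa$-K-analytic set $\mV\subset\mU$.
\end{thm}

\begin{proof}
Necessity follows from Lemma \ref{compact}. Conversely, write $\mV=\Phi(\kappa^\N)$. For a finite sequence $s$ in $\kappa$, let $A^0_s$ be the closure of $\bigcup_{\sigma\supset s}\Pi\Phi(\sigma)$. Then
\begin{equation}\label{branch}
\bigcap_nA^0_{\sigma|n}=\Pi\Phi(\sigma).
\end{equation}
Indeed, if $x\notin\Pi\Phi(\sigma)$, this compact set has an open neighborhood $G$ with $x\notin\overline G$, and $A^0_{\sigma|n}\subset\overline G$ for large $n$.

We define Borel sets $A_s^\alpha\subset A_s^0$, for $\alpha<\kappa^+$, by recursion. Given the sets at stage $\alpha$, choose a countable $C(s,\alpha)\subset\kappa$ for which $B_s^\alpha=\bigcup_{i\in C(s,\alpha)}A^\alpha_{si}$ has the largest possible measure, and put
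\[A_s^{\alpha+1}=A_s^\alpha\cap B_s^\alpha.\]
By maximality, $A^\alpha_{sj}\setminus B_s^\alpha$ is null for every $j\in\kappa$. At a limit stage $\beta$, let $A_s^\beta$ be the intersection of a nonempty countable subfamily of $\{A_s^\alpha:\alpha<\beta\}$, chosen to have the least possible measure.

For each $s$, the function $\alpha\mapsto\mu_0(A_s^\alpha)$ is nonincreasing, so it drops from $\alpha$ to $\alpha+1$ only countably often. There are $\kappa$ sequences $s$. Hence, for some $\theta<\kappa^+$, all the sets $A_s^\theta\setminus A_s^{\theta+1}$ are null.

Suppose that $x\in\Pi\Phi(\sigma)$ lies in none of the null sets $A^\alpha_{sj}\setminus B_s^\alpha$ with $\alpha<\theta$. Induction on $\alpha\le\theta$ shows that $x\in A^\alpha_{\sigma|n}$ for all $n\ge0$. So $\Pi\mV\setminus A_\emptyset^\theta$ is covered by $\kappa$ null sets. Since $\mu_0$ is admissible for $\mV$, it follows that $\mu_0(A_\emptyset^\theta)=1$.

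Choose a nonempty countable set $C\subset\kappa$ which contains $C(s,\theta)$ for every finite sequence $s$ in $C$, and enumerate it. Remove from $A_\emptyset^\theta$ the countably many null sets $A_s^\theta\setminus A_s^{\theta+1}$ with $s$ a sequence in $C$. If a remaining point $x$ lies in $A_s^\theta$ for such an $s$, then it lies in $A^\theta_{si}$ for some $i\in C$. Taking the first such $i$ at each step defines a Borel map $x\mapsto\sigma(x)\in C^\N$ on a set of full measure. By \eqref{branch}, $x\in\Pi\Phi(\sigma(x))$.

The law of $\sigma$ on the Polish space $C^\N$ is carried by countably many compact sets $L_n$. Lemma \ref{compact} applies with $\mK_n=\Phi(L_n)$.
\end{proof}

\begin{thm}\label{minimal}
On any Hausdorff space, (H1), (H2) and items (iii), (iv), (vi) of (H3) imply that every tight probability measure lifts to $\mU$. None of these five conditions can be omitted, even if $\mU$ is Borel and all the other conditions in (H1)--(H3) are kept.
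\end{thm}

\begin{proof}
By (iii), $V(0,u)=V_0(u(0))$ for a function $V_0$ on $X$. Let $K$ be compact and put $\mL=\overline{\mU_K}$. Then $\mL$ is compact and $\Pi\mL=K$. By (iv), the sets
\[\{x\in K:V_0(x)\le c\}=\Pi\{u\in\mL:V(0,u)\le c\}\]
are compact, so $V_0$ is Borel on $K$. Lusin's theorem gives a compact set $K'\subset K$, with $\mu_0(K\setminus K')$ as small as we like, on which $V_0$ is continuous. By (vi),
\[\mU_{K'}=\bigcap_n\bigcup_m\ \bigcap_{0<t<1/m}\Big\{u\in\mL\cap\Pi^{-1}K':V(t,u)\le V_0(u(0))+\frac1n\Big\}.\]
The innermost intersections are compact by (iv), so $\mU_{K'}$ is K-analytic. Take such sets $K'_l$ with $\mu_0(K_l')\to1$ and apply Theorem \ref{general} to $\mV=\bigcup_l\mU_{K'_l}$.

The empty set shows that (H1) is needed, and Proposition \ref{ode} below shows that (H2) is needed. For the other three conditions we use a form of the Alexandroff duplicate. Let $B$ be the closed unit ball of the nonseparable Hilbert space $\ell^2([0,1])$, with the weak topology, and let $(e_r)$ be the canonical basis. On $X=[0,1]\times B$ consider the paths
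\[t\mapsto\big(r,(1-t\wedge1)y+(t\wedge1)e\big),\qquad r\in[0,1],\ y\in B,\ e\in\{0,e_r\}.\]
The parameters $(r,y,e)$ form a compact set, so these paths form a compact set $\mL$. Let $\mG$ be the open set of all paths whose second component at time $1$ has norm greater than $1/2$. The Borel set $\mU=\mL\cap\mG$ satisfies (H1), (H2) and $\mU_K=\overline{\mU_K}\cap\mG$.

Since $\{e_r:r\in[0,1]\}$ is discrete, a compact subset of $\mU$ involves only finitely many $r$. Thus $\lambda\otimes\delta_0$ does not lift. However:
\begin{itemize}
\item $V=0$ satisfies every item of (H3) other than (vi);
\item $V(0,\cdot)=\mathbf 1_\mG$ and $V(t,\cdot)=1$ for $t>0$ satisfies every item other than (iii);
\item $V(0,\cdot)=0$ and $V(t,\cdot)=1-\mathbf 1_\mG$ for $t>0$ satisfies every item other than (iv).\qedhere
\end{itemize}
\end{proof}

\subsection{Existence without compactness}

Any further reduction of the hypotheses has to come from the phase space.

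\begin{thm}\label{tame}
For a Hausdorff space $X$, the following are equivalent: $X$ is tame; $\mY$ is Souslin; $\mX$ is Souslin. If they hold, then $X$ has property (P). Moreover, for each Borel set $\mU$ there is a single map $\Psi:\Pi\mU\to\mU$ such that, for every admissible $\mu_0$, the measure $\Psi\mu_0$ is a $\mU$-trajectory statistical solution with initial measure $\mu_0$.
\end{thm}

\begin{proof}
Suppose that $X$ is tame. The nonempty compact subsets of $[0,1]\times P$ form a Polish space in the Hausdorff metric. Let $Q$ consist of those $C$ which project onto $[0,1]$ and satisfy
\[(t,p),(t,p')\in C\ \Longrightarrow\ \pi(p)=\pi(p').\]
The first condition is closed. The open set $\{(p,p'):\pi(p)\ne\pi(p')\}$ is a countable union of closed sets $E_n$. For each $n$, the sets $C$ which contain points $(t,p),(t,p')$ with $(p,p')\in E_n$ form a closed family. Hence $Q$ is a $G_\delta$ set, and so it is Polish.

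For $C\in Q$ define $z_C(t)=\pi(p)$, where $(t,p)\in C$. The preimage of a closed set under $z_C$ is the projection of a compact set, so $z_C\in\mY$. For $J$ compact and $G$ open, $z_C(J)\subset G$ means that $C$ misses the closed set $J\times(P\setminus\pi^{-1}G)$. So $C\mapsto z_C$ is continuous. It is onto: if $\ran z\subset\pi(L)$ with $L$ compact, take $C=\{(t,p)\in[0,1]\times L:\pi(p)=z(t)\}$. Thus $\mY$ is Souslin.

If $\mY$ is Souslin, so is $\mX$, since it is homeomorphic to a closed subset of $\prod_nC(I_n,X)$, for compact intervals $I_n$ exhausting $I$. If $h$ maps a Polish space $Q$ continuously onto $\mX$, then $\pi(q,t)=h(q)(t)$, defined on $Q\times[0,1]$, shows that $X$ is tame.

Finally, a Borel set $\mU\subset\mX$ is now Souslin. Let $\Psi$ be a Jankov-von Neumann right inverse of $\Pi:\mU\to\Pi\mU$. For admissible $\mu_0$, the image $\Psi\mu_0$ is a Borel probability measure on $\mU$ with projection $\mu_0$. It is tight because $\mU$ is Souslin.
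\end{proof}

\subsection{Classification of phase spaces}

We need three lemmas. The first describes the paths as a set. The second recovers their topology when $X$ is not wild. The third turns a relation between initial data and paths into a closed set of trajectories.

For a standard space $X$, let $X_P$ be $X$ with a finer Polish topology. Put $D=I\cap\Q$ and identify each path with its restriction to $D$. In this way $\mX$ is a subset, though not a subspace, of the Polish space $X_P^D$. Likewise, $\mY\subset Z:=X_P^{[0,1]\cap\Q}$. The first two lemmas apply equally to $\mY\subset Z$. A \emph{rational interval} is a nondegenerate compact interval of the form $[p,q]\cap I$, with $p,q\in\Q$.

\begin{lem}\label{paths}
Let $X$ be standard.
\begin{itemize}
\item[(a)] There is a continuous injection $j:X\to\R^\N$. In particular, compact subsets of $X$ are metrizable.
\item[(b)] The set $\mX$ is coanalytic in $X_P^D$, and its compact subsets are Borel in $X_P^D$. The cylindrical sets are the traces on $\mX$ of the Borel subsets of $X_P^D$.
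\item[(c)] If $X$ has a countable pseudobase, then $X$ is not wild and every Borel subset of $\mX$ is cylindrical.
\end{itemize}
\end{lem}

\begin{proof}
(a) The open sets $\{(x,y):g_f(x)\ne g_f(y)\}$ cover the complement of the diagonal in $X_P^2$. Countably many of them suffice, and the corresponding $g_f$ are the coordinates of $j$.

(b) By (D1), $j(X)$ and $j^{-1}$ are Borel. An element $v$ of the Polish space $\Cloc(I,\R^\N)$ has the form $j\circ u$, with $u\in\mX$, if and only if $v(t)\in j(X)$ for all $t$ and
\[g_f(j^{-1}v(t_n))\to g_f(j^{-1}v(t))\quad\text{for all $f\in F$ and all $t_n\to t$ in $I$.}\]
These are Borel conditions quantified universally over Polish spaces, so they define a coanalytic set. Restriction to $D$ is a continuous injection into $(\R^\N)^D$, and by (D1) the image of this set is coanalytic. Its preimage under $j^D$ is $\mX$.

A compact subset of $\mX$ is the preimage under $j^D$ of its compact image, so it is Borel. The last assertion holds because $j\circ\Pi_t$ is a pointwise limit of maps $j\circ\Pi_q$ with $q\in D$.

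(c) If $X$ were wild, we could choose members $N_r$ of the pseudobase with $\ran z_r\subset N_r\subset G_r$, and they would be pairwise distinct. For the second claim, $X$ is regular, so we may take the members $N$ of the pseudobase to be closed. The countably many sets $S(J,N)$, with $J$ a rational interval, are then cylindrical. Every open subset of $\mX$ is a union of finite intersections of them.
\end{proof}

\begin{lem}\label{key}
Let $X$ be standard and not wild. If $\mA\subset\mX$ is analytic in $X_P^D$, then $\mA$ is Souslin in the compact-open topology.
\end{lem}

\begin{proof}
Replace the family $(g_f)$ by the functions $n\max_{i\le k}|g_{f_i}-c_i|$, with $n,k\in\N$, $f_i\in F$ and $c_i\in\R$. They again form a Borel family over a Polish space, for which we keep the same notation. Now, whenever $x\in G$ with $G$ open, some $f$ satisfies
\begin{equation}\label{base}
g_f(x)<1,\qquad\{g_f\le2\}\subset G.
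\end{equation}
By (D2) and (D1), we may refine the topology of $F$ so that $\{g>2\}$ is open in $F\times X_P$.

Fix a rational interval $J$ and consider the analytic set
\[W_J=\{(u,f)\in\mA\times F:g_f(u(q))\le1\text{ for all }q\in J\cap D\}\subset X_P^D\times F.\]
Declare $(u,f)$ and $(u',f')$ related if
\[g_f(u'(q))>2\quad\text{or}\quad g_{f'}(u(q))>2\qquad\text{for some }q\in J\cap D.\]
This relation is symmetric, irreflexive and open on $W_J$.

Suppose there were a Cantor set of pairwise related points $(u_r,f_r)$. The map $r\mapsto u_r(t)$ is Borel for every $t$, by Lemma \ref{paths}(b). The restrictions $u_r|_J$, reparametrized on $[0,1]$, and the sets $G_r=\{g_{f_r}<2\}$ would then make $X$ wild.

By (D5), therefore, $W_J$ is a countable union of sets $W_{J,k}$ without related pairs. Define the closed sets
\[N_{J,k}=\bigcap_{(u,f)\in W_{J,k}}\{g_f\le2\}\subset X.\]
Since there are no related pairs and $J\cap D$ is dense in $J$,
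\begin{equation}\label{network}
u(J)\subset N_{J,k}\subset\{g_f\le2\}\qquad\text{for all }(u,f)\in W_{J,k}.
\end{equation}
By (D1) there is a finer Polish topology $\tau$ on $X_P^D$ in which all the sets $\{v:v(J\cap D)\subset N_{J,k}\}$ are open. The set $\mA$ is still analytic for $\tau$. It remains to show that the inclusion $(\mA,\tau)\to\mX$ is continuous.

Let $u\in\mA$ and $u(L)\subset G$, with $L\subset I$ compact and $G$ open. For $t\in L$, choose $f$ as in \eqref{base} with $x=u(t)$. Choose a rational interval $J$ which is a neighborhood of $t$ in $I$ and on which $g_f\circ u\le1$. Then $(u,f)\in W_J$, and \eqref{network} gives $k$ with $u(J)\subset N_{J,k}\subset G$. Finitely many such intervals $J$ cover $L$. The intersection of the corresponding sets $\mA\cap S(J,N_{J,k})$ is a $\tau$-neighborhood of $u$ in $\mA$, and all its elements map $L$ into $G$.
\end{proof}

A path-connected Hausdorff space with more than one point contains an arc. We fix one, that is, a homeomorphic embedding $\gamma:[0,1]\to X$. The measure $\gamma\lambda$ is tight.

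\begin{lem}\label{code}
Let $X$ be path connected, with more than one point.
\begin{itemize}
\item[(a)] Let $\mC\subset X\times\mY\times\N^\N$ be closed and project onto $X$. Suppose that no $\sigma$-compact subset of $\mC$ projects onto a set of full $\gamma\lambda$-measure. Then there is a closed counterexample on $X$.
\item[(b)] Let $X$ also be standard, and let $R\subset[0,1]\times Z$ be analytic. For $\mA\subset\mY$ write $R[\mA]=\{r:(r,z)\in R\text{ for some }z\in\mA\}$. Suppose that $R[\mY]=[0,1]$, but $\lambda(R[\mA])<1$ for every $\sigma$-compact $\mA\subset\mY$. Then there is a cylindrical closed counterexample on $X$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $w\in\N^\N$ define $c_w\in C([0,1],[0,1])$ by $c_w(0)=0$ and
\[c_w(t)=2^{-n}|\sin(\pi w_n2^nt)|,\qquad 2^{-n}\le t\le2^{1-n},\ n\in\N.\]
The map $w\mapsto c_w$ is continuous and injective. If $c_{w^k}$ converges uniformly, equicontinuity shows that $(w_n^k)_k$ is bounded for each $n$, and it is then eventually constant. Hence $w\mapsto\gamma\circ c_w$ is a homeomorphism onto a closed set $\mW\subset\mY$.

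For $u\in\mX$, let $u^a\in\mY$ be the path $t\mapsto u(a+t)$, where $a=1,3$. On the closed set $\{u:u^3\in\mW\}$ define the continuous map
\[\Theta(u)=(u(0),u^1,w),\qquad\text{where }u^3=\gamma\circ c_w.\]
It is onto $X\times\mY\times\N^\N$. Indeed, by path connectedness we can join the prescribed pieces during the times $[0,1]$ and $[2,3]$, and keep the path constant after time $4$.

Thus $\mU=\Theta^{-1}\mC$ is closed and $\Pi\mU=X$. The map $\Theta$ takes a $\sigma$-compact subset of $\mU$ to a $\sigma$-compact subset of $\mC$ with the same projection to $X$. By Lemma \ref{compact}, $\gamma\lambda$ does not lift.

(b) The set
\[\{(\gamma(r),z):(r,z)\in R\}\cup\big((X\setminus\ran\gamma)\times Z\big)\]
is analytic, so it is the range of a continuous map $h:\N^\N\to X_P\times Z$. Put
\[\mC=\{(x,z,w)\in X\times\mY\times\N^\N:h(w)=(x,z)\}.\]
Both sides of the defining equation are continuous as maps into the Hausdorff space $X\times X^{[0,1]\cap\Q}$, with the original topology of $X$. So $\mC$ is closed. The assumptions on $R$ give the other assumptions in (a).

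The graph of $h$ is Borel. By (D1), the map $w\mapsto\gamma\circ c_w\in Z$ has Borel range and Borel inverse. Hence the set $\mU$ constructed in (a) is cylindrical.
\end{proof}

We can now prove the main theorem. The idea is that a standard space can fail to be tame in only two ways. If it is wild, compact sets of paths are too small to carry a solution. Otherwise Lemma \ref{key} removes every topological obstacle, and what remains is that the paths do not form a Borel subset of $Z$. They then have arbitrarily large countable rank, and we can require a solution to certify whether its initial datum belongs to a given $\mathbf\Delta^1_2$ set. A statistical solution forces that set to be measurable.

\begin{thm}\label{main}
Let $X$ be a path-connected standard space.
\begin{itemize}
\item[(a)] If $X$ is tame, it has property (P).
\item[(b)] If $X$ is wild, there is a cylindrical closed counterexample on $X$.
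\item[(c)] If $X$ is neither tame nor wild, the following are equivalent:
\begin{itemize}
\item[(1)] statement (M) holds;
\item[(2)] for every cylindrical $\mU\subset\mX$, every admissible measure lifts;
\item[(3)] there is no cylindrical closed counterexample on $X$.
\end{itemize}
In this case, (P) implies (M), and $\cov>\aleph_1$ implies (P). If moreover $X$ has a countable pseudobase, then (P) is equivalent to (M).
\end{itemize}
\end{thm}

\begin{proof}
Part (a) is in Theorem \ref{tame}. In the other cases $X$ has more than one point.

(b) The set $R=\{(r,z_r):r\in[0,1]\}$ is Borel in $[0,1]\times Z$, and $R[\mY]=[0,1]$. Let $\mK\subset\mY$ be compact. The union of the ranges of its elements is compact, hence metrizable, and so it has a countable pseudobase. For each $r\in R[\mK]$ choose a member $N_r$ with $\ran z_r\subset N_r\subset G_r$. These members are pairwise distinct, so $R[\mK]$ is countable. Lemma \ref{code}(b) applies.

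(c) Assume (1). Let $\mU$ be cylindrical, and let $\mu_0$ be carried by a Borel set $B\subset\Pi\mU$. By Lemma \ref{paths}(b), the set
\[\{(x,u):x\in B,\ u\in\mU,\ u(0)=x\}\]
is coanalytic in $X_P\times X_P^D$. By (D3) there is a map $\Psi:B\to\mU$ with coanalytic graph and $\Pi\Psi(x)=x$. The preimages under $\Psi$ of a Borel subset of $X_P^D$ and of its complement are $\mathbf\Sigma^1_2$ and partition $B$. So they are $\mathbf\Delta^1_2$, and (M) makes $\Psi$ a $\mu_0$-measurable map into $X_P^D$.

It follows that $\Psi$ is Borel on a Borel set $B'\subset B$ of full measure. Then $\mV=\Psi(B')\subset\mU$ is analytic in $X_P^D$, hence Souslin in $\mX$ by Lemma \ref{key}. Since $\Pi\mV=B'$, Theorem \ref{general} shows that $\mu_0$ lifts. This proves (2), and (2) clearly implies (3).

Now assume that (1) fails, and split $[0,1]$ into two nonmeasurable $\mathbf\Sigma^1_2$ sets $M_0$ and $M_1$. By (D4) there are Borel tree-valued maps $T_0,T_1$ on $[0,1]\times\N^\N$ and $T$ on $Z$ such that
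\begin{align*}
r\in M_i&\iff T_i(r,v)\text{ is well founded for some }v,\\
z\in\mY&\iff T(z)\text{ is well founded.}
\end{align*}
The set $\mY$ is not Borel in $Z$. Otherwise it would be Souslin by Lemma \ref{key}, and $X$ would be tame by Theorem \ref{tame}. Hence the ranks of $T(z)$, $z\in\mY$, are unbounded in $\omega_1$. Define the analytic sets
\[R_i=\{(r,z):T_i(r,v)\preceq T(z)\text{ for some }v\},\qquad R=R_0\cup R_1.\]
By (D4) and the unboundedness of the ranks, $R_i[\mY]=M_i$. In particular, $R[\mY]=[0,1]$.

Let $\mA\subset\mY$ be $\sigma$-compact. It is Borel in $Z$, so $R_i[\mA]$ is an analytic, hence measurable, subset of $M_i$. If $R_0[\mA]\cup R_1[\mA]$ had full measure, $M_0$ would differ from $R_0[\mA]$ by a null set, which is impossible. So $\lambda(R[\mA])<1$, and Lemma \ref{code}(b) shows that (3) fails.

Property (P) implies (2). It is equivalent to (2) if $X$ has a countable pseudobase, by Lemma \ref{paths}(c). Finally, suppose that $\cov>\aleph_1$. By (D4), $\mX$ is a union of $\aleph_1$ Borel subsets of $X_P^D$, and each is Souslin in $\mX$ by Lemma \ref{key}. Every Borel set $\mU\subset\mX$ is therefore a union of $\aleph_1$ Souslin sets. Theorem \ref{general}, with $\kappa=\aleph_1$, gives (P).
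\end{proof}

The next theorem covers nonseparable phase spaces, such as H\"older spaces or $L^\infty$ with the norm topology. It also shows that the bound on $\kappa$ in Theorem \ref{general} is optimal.

\begin{thm}\label{metric}
A path-connected complete metric space $X$ has property (P) if and only if its density is less than $\cov$. If the density is at least $\cov$, there is a closed counterexample on $X$.
\end{thm}

\begin{proof}
Suppose the density of $X$ is at most $\kappa$, where $\aleph_0\le\kappa<\cov$. Then $\mX$ is completely metrizable with density at most $\kappa$. Its Borel subsets are $\kappa$-K-analytic by Section \ref{secsouslin}, and Theorem \ref{general} gives (P).

Suppose the density is at least $\cov$. Let $E_n\subset X$ be a maximal $1/n$-separated set. Then $E=\bigcup_nE_n$ is dense, so $[0,1]$ is covered by nonempty Borel null sets $N_e$, $e\in E$. Choose continuous surjections $h_e:\N^\N\to N_e$. Write $w\in\N^\N$ as $(n,w')$, with $n$ its first term, and let $\mC$ be the set of $(x,z,w)$ such that
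\[\operatorname{dist}(x,\ran\gamma)\ge\frac1n,\qquad\text{or}\qquad z(0)\in E_n\ \text{ and }\ x=\gamma(h_{z(0)}(w')).\]
Each $E_n$ is closed and discrete, so $\mC$ is closed. It projects onto $X$.

A compact subset of $\mC$ involves finitely many $n$, and for each of them finitely many values $z(0)\in E_n$. Its projection therefore meets $\ran\gamma$ inside finitely many sets $\gamma(N_e)$, and is $\gamma\lambda$-null. Lemma \ref{code}(a) applies.
\end{proof}

\begin{rmk}\label{limits}
If (M) fails, Theorem \ref{main} says that a path-connected standard space has property (P) if and only if it is tame. If $\cov>\aleph_1$, it has (P) if and only if it is not wild. For cylindrical sets the classification is complete with no such assumption. For Borel sets that are not cylindrical we leave one case open: $X$ is not tame, not wild and has no countable pseudobase, while (M) holds and $\cov=\aleph_1$. This case does not arise for any of the spaces below.
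\end{rmk}

\section{Applications to Function Spaces and Evolution Equations}\label{secapp}

\subsection{The classical phase spaces}

We write $E_w$ for a real Banach space $E$ with its weak topology, and $B_w$ for its closed unit ball with that topology.

\begin{thm}\label{spaces}
\leavevmode
\begin{itemize}
\item[(i)] The following spaces are tame, and so have property (P): Polish spaces; duals of separable Fr\'echet spaces, with the weak-star topology; $L^p(m)_w$ for $1\le p<\infty$, when $m$ is $\sigma$-finite and $L^p(m)$ is separable; and closed subspaces of countable products of these.
\item[(ii)] The space $C[0,1]_w$ is wild, and so fails (P).
\item[(iii)] Let $E$ be a separable Banach space not containing $\ell^1$. If $E^*$ is not separable, $E_w$ fails (P). If $E^*$ is separable and $B_w$ is Polish, $E_w$ has (P). In the remaining case, which includes $E=c_0$, property (P) for $E_w$ is equivalent to (M).
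\item[(iv)] Let $X$ be a convex Borel subset of a separable Banach space, with the norm topology. If $X$ is not Polish, property (P) for $X$ is equivalent to (M).
\end{itemize}
\end{thm}

\begin{proof}
(i) Polish spaces are tame, and tameness clearly passes to closed subspaces and countable products. In the dual of a separable Fr\'echet space, the polars of a countable base of neighborhoods of $0$ are compact and metrizable. By the Banach-Steinhaus theorem, each compact set lies in one of them. We take for $P$ their disjoint union. This covers $L^p(m)_w$ for $1<p<\infty$.

For $p=1$ we may assume that $m$ is a probability measure. For $k\in\N$ put
\[Y_{0,k}=\{y:\|y\|_2\le k\},\qquad Y_{n,k}=\{y\in Y_{0,k}:\|y\|_1\le2^{-n}\}\quad(n\ge1).\]
These sets are compact and metrizable in $L^2(m)_w$. On the Polish space $P=\prod_{n\ge0}\bigsqcup_kY_{n,k}$, the map $\pi((y_n))=\sum_ny_n$ is continuous into $L^1(m)_w$, because the series converges uniformly in norm.

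If $K\subset L^1(m)$ is weakly compact, the Dunford-Pettis theorem gives positive integers $k_0<k_1<\cdots$ with $\int_{|x|>k_{n-1}}|x|\,\rd m\le2^{-n}$ for all $x\in K$ and $n\ge1$. Writing
\[x=x\mathbf 1_{|x|\le k_0}+\sum_{n\ge1}x\mathbf 1_{k_{n-1}<|x|\le k_n},\]
we see that $K\subset\pi(\prod_nY_{n,k_n})$.

(ii) Put $z_r(0)=0$ and, for $t\neq0$,
\begin{equation}\label{bump}
z_r(t)(y)=\frac{2|t||y-r|}{t^2+(y-r)^2},\qquad y\in[0,1].
\end{equation}
These functions are bounded by $1$ and, for each $y$, continuous in $t$. By dominated convergence, $z_r$ is weakly continuous. The map $r\mapsto z_r(t)$ is continuous for each $t$. Let $G_r=\{x:|x(r)|<1\}$. We have $z_r(t)(r)=0$ for all $t$, while $z_r(|r-r'|)(r')=1$ for $r'\ne r$. So the space is wild.

(iv) The space $X$ is standard and has a countable pseudobase. By Lemma \ref{paths}(c) and Theorem \ref{main}(c), it suffices to prove that a tame metrizable convex subset of a locally convex space is Polish.

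A nonempty compact subset $K$ of such a set is a continuous image of the Cantor set. Extending this map affinely over the complementary intervals gives a path whose range contains $K$. Hence every compact set is the image under $\pi$ of a compact subset of $P$. By a theorem of Christensen and Saint Raymond \cite[Chapter 3]{Christensen}, a metrizable image of a Polish space under a continuous map with this property is Polish.

(iii) Suppose that $E^*$ is separable. The balls $nB_w$ are separable and metrizable, and each compact set lies in one of them. So $E_w$ has a countable pseudobase. If $B_w$ is Polish, the disjoint union of these balls shows that $E_w$ is tame. If not, $B_w$ is not tame by the proof of (iv). Then neither is $E_w$, and Theorem \ref{main}(c) applies. The weak ball of $c_0$ is not Polish, since it is the union of the closed nowhere dense sets $\{x\in B_w:|x_k|\le1/2\text{ for all }k\ge n\}$.

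Suppose that $E^*$ is not separable. By Stegall's theorem \cite{Stegall}, there are a bounded family $(x_s)$ in $E$, indexed by the dyadic tree, and functionals $f_r\in E^*$, $r\in\{0,1\}^\N$, with
\[|f_r(x_s)-\mathbf 1_{s\subset r}|<1/8.\]
By Stern's theorem \cite{Stern}, a bounded family indexed by the dyadic tree has a subtree, order isomorphic to the whole tree, along each branch of which it is weakly Cauchy or equivalent to the basis of $\ell^1$. The second alternative is excluded here. After reindexing, the inequality above still holds and every sequence $(x_{r|n})_n$ is weakly Cauchy.

Put $z_r(0)=0$ and $z_r(1/n)=x_{r|(n-1)}-x_{r|n}$, and interpolate affinely. Then $z_r$ is weakly continuous, and $r\mapsto z_r(t)$ is locally constant. We have $|f_r|\le1/4$ on $\ran z_r$. If $r'$ first differs from $r$ at place $n$, then $f_{r'}(z_r(1/n))\ge3/4$. So $E_w$ is wild, with $G_r=\{|f_r|<1/2\}$.
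\end{proof}

When $E^*$ is separable, $B_w$ is Polish exactly when $E$ has the point of continuity property \cite[Theorem A]{EW}. Part (iv) applies, for example, to $H^1(0,1)$ with the topology of $L^2(0,1)$.

\subsection{Evolution equations}

Sets of weak solutions are Borel for a simple reason. If $b:I\times X\to[0,\infty]$ is Borel, then $(s,u)\mapsto b(s,u(s))$ is Borel on $I\times\mX$. It is measurable for the product $\sigma$-algebra, because $I$ is second countable. By Fubini's theorem, $u\mapsto\int_0^tb(s,u(s))\,\rd s$ is Borel.

Consequently, given continuous functions $\varphi_k:X\to\R$ and Borel functions $b_k:I\times X\to[-\infty,\infty]$, the paths for which each $b_k(\cdot,u(\cdot))$ is locally integrable and
\begin{equation}\label{weak}
\varphi_k(u(t))=\varphi_k(u(0))+\int_0^tb_k(s,u(s))\,\rd s,\qquad k\in\N,\ t\in I,
\end{equation}
form a Borel set, as it suffices to consider rational $t$. Theorem \ref{tame} now gives the following.

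\begin{prop}\label{equations}
Let $X$ be tame, and let $\mU$ be the set of solutions of \eqref{weak}, or any Borel subset of it. A Borel probability measure $\mu_0$ on $X$ is the initial measure of a $\mU$-trajectory statistical solution if and only if $\mu_0$-almost every point is the initial value of an element of $\mU$.
\end{prop}

As an illustration, consider the incompressible Euler equations on $\mathbb T^d$, $d\ge2$, with $I=[0,\infty)$. Let $X=H_w$, where $H$ is the space of divergence-free $L^2$ fields with zero mean. The weak formulation is \eqref{weak}, with $\varphi_k(u)=\int u\cdot\phi_k$ and $b_k(u)=\int u\otimes u:\nabla\phi_k$, for a trigonometric basis $(\phi_k)$ of $H$. Wiedemann \cite{Wiedemann} proved that every datum in $H$ has infinitely many weak solutions in $\Cloc(I,H_w)$. So every Borel probability measure on $H$ lifts to the set $\mU$ of weak solutions.

This set satisfies the hypotheses of neither \cite{BMR14} nor \cite{BMR16}. Indeed, if $v\neq0$ is a solution with $v(0)=0$, the solutions $t\mapsto nv(nt)$ show that $\mU_{\{0\}}$ is not relatively compact.

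Without a condition on the phase space, the conclusion can fail for an ordinary differential equation with a H\"older continuous right-hand side.

\begin{prop}\label{ode}
On $X=\ell^\infty(\Q\cap[0,1])$, with the norm topology, the $C^1$ solutions of $u'=\sgn(u)\sqrt{|u|}$ form a closed counterexample.
\end{prop}

\begin{proof}
The right-hand side is uniformly continuous on $X$, so the set $\mU$ of solutions is closed. For each $u_0\in X$, the formula $u(t)=\sgn(u_0)(\sqrt{|u_0|}+t/2)^2$ gives a solution.

Let $\mu_0$ be the image of $\lambda$ under the continuous map $r\mapsto u_0^r$, where $u_0^r(y)=y-r$. For irrational $r$ no coordinate of $u_0^r$ vanishes, so its solution $u^r$ is unique. If $r<y<r'$, then $u^r(1)(y)\ge1/4$ and $u^{r'}(1)(y)\le-1/4$. Hence a compact subset of $\mU$ contains only finitely many of these solutions. By Lemma \ref{compact}, $\mu_0$ does not lift.
\end{proof}

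\begin{rmk}
Separability and uniqueness together are not enough either. With $z_r$ as in \eqref{bump}, the maps
\[(r,s,x)\mapsto\big(r,\ s+t,\ x+z_r(s+t)-z_r(s)\big)\]
form a flow with continuous trajectories on $\R^2\times C[0,1]_w$. By the proof of Theorem \ref{main}(b), the law of $(r,0,0)$, with $r$ uniform in $[0,1]$, does not lift to the set of its trajectories.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{APR} A. Avil\'es, G. Plebanek and J. Rodr\'iguez, \emph{Tukey classification of some ideals on $\omega$ and the lattices of weakly compact sets in Banach spaces}, arXiv:1406.5526.

\bibitem{Bogachev} V. I. Bogachev, \emph{Measure Theory}, Vol. II, Springer, 2007.

\bibitem{BMR14} A. C. Bronzi, C. F. Mondaini and R. M. S. Rosa, \emph{Trajectory statistical solutions for three-dimensional Navier-Stokes-like systems}, SIAM J. Math. Anal. 46 (2014); arXiv:1307.7003.

\bibitem{BMR16} A. C. Bronzi, C. F. Mondaini and R. M. S. Rosa, \emph{Abstract framework for the theory of statistical solutions}, J. Differential Equations 260 (2016); arXiv:1503.06625.

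\bibitem{CK} J. E. Cardona and L. Kapitanski, \emph{Semiflow selection and Markov selection theorems}, arXiv:1707.04778.

\bibitem{CMS} R. Carroy, B. D. Miller and D. T. Soukup, \emph{The open dihypergraph dichotomy and the second level of the Borel hierarchy}, arXiv:1803.03205.

\bibitem{Christensen} J. P. R. Christensen, \emph{Topology and Borel Structure}, North-Holland, 1974.

\bibitem{EW} G. A. Edgar and R. F. Wheeler, \emph{Topological properties of Banach spaces}, Pacific J. Math. 115 (1984).

\bibitem{FF} F. Fanelli and E. Feireisl, \emph{Statistical solutions to the barotropic Navier-Stokes system}, arXiv:2003.04431.

\bibitem{Feng} Q. Feng, \emph{Homogeneity for open partitions of pairs of reals}, Trans. Amer. Math. Soc. 339 (1993).

\bibitem{Foias} C. Foias, \emph{Statistical study of Navier-Stokes equations I}, Rend. Sem. Mat. Univ. Padova 48 (1972).

\bibitem{FRT} C. Foias, R. Rosa and R. Temam, \emph{Properties of time-dependent statistical solutions of the three-dimensional Navier-Stokes equations}, arXiv:1111.6257.

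\bibitem{Fremlin} D. H. Fremlin, \emph{Measure Theory}, Vol. 4, Torres Fremlin, 2003.

\bibitem{GWW} D. Gallenm\"uller, R. Wagner and E. Wiedemann, \emph{Probabilistic descriptions of fluid flow: a survey}, arXiv:2303.04419.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{MS} D. A. Martin and R. M. Solovay, \emph{Internal Cohen extensions}, Ann. Math. Logic 2 (1970).

\bibitem{Michael} E. Michael, \emph{$\aleph_0$-spaces}, J. Math. Mech. 15 (1966).

\bibitem{Solovay} R. M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. 92 (1970).

\bibitem{Stegall} C. Stegall, \emph{The Radon-Nikodym property in conjugate Banach spaces}, Trans. Amer. Math. Soc. 206 (1975).

\bibitem{Stern} J. Stern, \emph{A Ramsey theorem for trees, with an application to Banach spaces}, Israel J. Math. 29 (1978).

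\bibitem{Tod} S. Todor\v cevi\'c, \emph{Analytic gaps}, Fund. Math. 150 (1996).

\bibitem{VF} M. I. Vishik and A. V. Fursikov, \emph{Mathematical Problems of Statistical Hydromechanics}, Kluwer, 1988.

\bibitem{WW} R. Wagner and E. Wiedemann, \emph{Statistical solutions of the incompressible Euler equations}, arXiv:2205.08388.

\bibitem{Wiedemann} E. Wiedemann, \emph{Existence of weak solutions for the incompressible Euler equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011).

\end{thebibliography}

\end{document}
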